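\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\aut}{aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Extensions of partial groups in matrix form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Broto and Gonzalez that describes and classifies the extensions of one partial group by another. Simplices are written as matrices, and a single identity shows that a twisted product is both a partial group and a fibre bundle.
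\end{abstract}

\maketitle

Chermak's partial groups \cite{Ch} can be viewed as simplicial sets, and Broto and Gonzalez \cite{BG} call a simplicial fibre bundle $\MM\to\EE\to\HH$ an extension when its fibre and base are partial groups. Their main result, \cite[Theorem 4.5]{BG}, says that the extensions are exactly the products $\MM\times_\phi\HH$ twisted by a Schreier factor system $\phi=(t,\eta)$, and that these are again partial groups, with explicit domain, product and inverse. It leads to a classification of extensions by the cohomology of $\HH$ in degrees $2$ and $3$ \cite[Theorem 4.11]{BG}. We reprove both statements, with no finiteness hypothesis (see Theorems \ref{structure} and \ref{classification}).

The proof in \cite{BG}, like its earlier version in \cite{Go}, passes through the twisting functions of Barratt, Gugenheim and Moore \cite{BGM}. The simplicial group $\aut(\MM)$ is identified with the nerve of a monoidal category. A long computation \cite[Lemma 4.7]{BG} then matches the pairs $(t,\eta)$ with the twisting functions $\HH_n\to\aut(\MM)_{n-1}$, in all dimensions. A theorem of \cite{BGM} turns any bundle into a twisted cartesian product, whose domain and inversion are finally worked out.

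We use no simplicial groups, no twisting functions and no theorem on fibre bundles. Write a simplex as the matrix of all its edges. We declare a matrix of pairs $(x_{ij},g_{ij})$ to be a simplex of $\MM\times_\phi\HH$ when
\[
(g_{ij})\in\HH_n\qquad\text{and}\qquad
\bigl(t(g_{0i})(x_{ij})\cdot\eta(g_{0i},g_{ij})\bigr)\in\MM_n .
\]
One application of the cocycle condition shows that the vertex $0$ can be replaced here by any other vertex (Lemma \ref{key}). This gives faces, degeneracies, inversion and local triviality simultaneously. Conversely, trivializations of a bundle over the edges of $\HH$ determine a trivialization over every simplex, and the latter is forced to be given by the same formula.

Several ingredients come from earlier work. The matrix form of a simplex and Lemma \ref{sym} are due to Hackney and Lynd \cite{HL}. Lemma \ref{rigid} is a version in closed form of \cite[Theorem 3.2]{BG}, and the idea of normalizing local trivializations goes back to \cite{BGM}. The passage from factor systems to cohomology is the argument of Eilenberg and Mac Lane \cite{EM}. For partial groups it is outlined in \cite{BG}, and Pfammatter \cite{Pf} reports that a direct proof of the classification appears in a master's thesis of Kaltenrieder, which we have not seen. The simplification we claim lies in the proof of Theorem \ref{structure}. Everything that we need is proved below.

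\medskip

\textbf{Organization of the paper.} Section \ref{Spg} sets up the matrix notation. Section \ref{Saut} computes the automorphisms of a trivial bundle over a simplex. The structure theorem is proved in Section \ref{Sext}, and the classification in Section \ref{Sclass}.

\section{Partial groups}\label{Spg}

Let $[n]=\{0,\dots,n\}$. We denote a function $\theta\colon[m]\to[n]$ also by its list of values. If $\bx$ is an $n$-simplex of a simplicial set and $i\le j$, then $x_{ij}$ is the edge of $\bx$ induced by $(i,j)\colon[1]\to[n]$. The \emph{spine} of $\bx$ is the word with letters $x_i=x_{i-1,i}$, and its \emph{product} is $x_1\cdots x_n=x_{0n}$.

\begin{defi}[{\cite[Definitions 2.1 and 2.2]{BG}}]
A simplicial set $\MM$ is a \emph{partial group} if it has the following properties.
\begin{enumerate}[\rm (P1)]
\item It has one vertex, and each simplex is determined by its spine. We write $\bx=[x_1|\dots|x_n]$, and $1$ for the degenerate edge.
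\item It has an anti-involution $\bx\mapsto\bx^{-1}=[x_n^{-1}|\dots|x_1^{-1}]$ such that $[\bx^{-1}|\bx]$ is always a simplex, of product $1$.
\end{enumerate}
Homomorphisms are simplicial maps.
\end{defi}

In a partial group we put $x_{ji}=x_{ij}^{-1}$ for $i\le j$, and we identify $\bx$ with the square matrix $(x_{ij})_{i,j\in[n]}$. For any matrix $X=(x_{ij})$ and any function $\theta\colon[m]\to[n]$, set $\theta^*X=(x_{\theta p,\theta q})_{p,q\in[m]}$. When $X$ is a simplex and $\theta$ is monotone, this is the simplicial operator induced by $\theta$.

\begin{lmm}[Hackney--Lynd]\label{sym}
\leavevmode
\begin{enumerate}[\rm (a)]
\item If $\bx$ is an $n$-simplex of a partial group, then $\theta^*\bx$ is a simplex for every function $\theta\colon[m]\to[n]$.
\item A simplicial set that satisfies {\rm(P1)} and extends to a contravariant functor on all functions $[m]\to[n]$ is a partial group.
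\end{enumerate}
\end{lmm}

\begin{proof}
(a) We may assume $n\ge1$. The simplex $\bw=[\bx|\bx^{-1}]$ is its own inverse, so repeated use of (P2) gives arbitrarily long simplices $[\bw|\dots|\bw]$. Label their vertices $0,1,\dots,n,\dots,1,0,1,\dots$. Cancelling adjacent inverse letters shows that the edge from a vertex labelled $i$ to a later vertex labelled $j$ is $x_{ij}$. If the simplex is long enough, then $\theta0,\dots,\theta m$ is a subsequence of the labels, and the corresponding face is $\theta^*\bx$.

(b) The functions $i\mapsto n-i$ on $[n]$ induce an anti-involution. The function $i\mapsto|n-i|$ from $[2n]$ to $[n]$ takes $\bx$ to $[\bx^{-1}|\bx]$. The product of this simplex is $1$, because $0$ and $2n$ have the same image.
\end{proof}

In particular $x_{ij}x_{jk}=x_{ik}$ for indices in any order. The case $x_{10}x_{02}=x_{12}$ shows that $xy=1$ forces $y=x^{-1}$. Hence homomorphisms preserve inverses, and act on matrices entry by entry.

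\section{The automorphisms of a trivial bundle}\label{Saut}

\begin{defi}
The \emph{normalizer} $N(\MM)$ of a partial group $\MM$ consists of the edges $a$ such that $[a|\bx]$ and $[\bx|a]$ are simplices whenever $\bx$ is a simplex.
\end{defi}

This set contains $1$ and is preserved by automorphisms. It is closed under inverses (invert $[\bx^{-1}|a]$ and $[a|\bx^{-1}]$) and under products (take faces of $[a|b|\bx]$ and $[\bx|a|b]$). Every word with at most one letter outside $N(\MM)$ is a simplex. Thus $N(\MM)$ is a group, with commuting left and right actions on the set $\MM_1$.

\begin{lmm}\label{gauge}
Let $a_0,\dots,a_n\in N(\MM)$. A matrix $(x_{ij})$ with entries in $\MM_1$ is an $n$-simplex if and only if $(a_ix_{ij}a_j^{-1})$ is one.
\end{lmm}

\begin{proof}
The operation is undone by the $a_i^{-1}$, so one implication suffices. We may treat one index at a time, and by Lemma \ref{sym}(a) we may take that index to be $0$. Then a simplex $\bx$ is sent to the face $d_1[a_0|\bx]$.
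\end{proof}

Taking all the $a_i$ equal, we see that $c_a(x)=axa^{-1}$ is an automorphism of $\MM$. The homomorphism $c\colon N(\MM)\to\Aut(\MM)$ satisfies $fc_af^{-1}=c_{f(a)}$. Its kernel is the \emph{center} $Z(\MM)$, and its cokernel is the group $\Out(\MM)$. The center is a central subgroup of $N(\MM)$, and $\Out(\MM)$ acts on it.

A self-map $F$ of $\MM\times\Delta[n]$ over $\Delta[n]$ acts on the edges above $(i,j)$, $i\le j$, by a function $F_{ij}\colon\MM_1\to\MM_1$. By (P1), these functions determine $F$.

\begin{lmm}\label{rigid}
The automorphisms of $\MM\times\Delta[n]$ over $\Delta[n]$ are exactly the maps given by
\[
F_{ij}(x)=a_i^{-1}f(x)\,a_j ,
\]
where $f\in\Aut(\MM)$, $a_0=1$ and $a_1,\dots,a_n\in N(\MM)$. Here $f=F_{00}$ and $a_j=F_{0j}(1)$.
\end{lmm}

\begin{proof}
By Lemma \ref{gauge} the formula defines a simplicial map, and this map has an inverse of the same form. Conversely, given $F$, put $f=F_{00}$ and $a_j=F_{0j}(1)$. The simplices $[1|\bx]$ above $(0,j,\dots,j)$ and $[\bx|1]$ above $(0,\dots,0,j)$ are sent to $[a_j|F_{jj}(\bx)]$ and $[f(\bx)|a_j]$. Since $F_{jj}$ and $f$ are automorphisms of $\MM$, we get $a_j\in N(\MM)$. The images of $[1|x]$ above $(0,i,j)$ and of $[x|1]$ above $(0,0,j)$ give $a_iF_{ij}(x)=F_{0j}(x)=f(x)a_j$.
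\end{proof}

\begin{rmk}\label{compare}
The converse used only that $F$ is an automorphism above each vertex. So the case $n=1$ shows that an edge $a$ determines a homotopy from an automorphism $f'$ to an automorphism $f$, in the sense of \cite{BG}, if and only if $a\in N(\MM)$ and $f=c_af'$. Hence our $N(\MM)$, $Z(\MM)$ and $\Out(\MM)$ are the groups of \cite{BG}. (We read \cite[Definition 2.8]{BG} with $c_a$ invertible, as is done in the proof of \cite[Lemma 2.9]{BG}. This has no effect on the two theorems, which involve only homotopies between automorphisms.)
\end{rmk}

\section{Fibre bundles and twisted products}\label{Sext}

From now on $\MM$ and $\HH$ are fixed partial groups.

\begin{defi}
Let $\EE\to\HH$ be a map of simplicial sets whose fibre over the vertex is identified with $\MM$. For $\bg\in\HH_n$, let $\EE_{\bg}$ be the pullback along $\bg\colon\Delta[n]\to\HH$. A \emph{chart over $\bg$} is an isomorphism $\Phi\colon\EE_{\bg}\to\MM\times\Delta[n]$ over $\Delta[n]$. We call $\EE$ an \emph{extension} of $\HH$ by $\MM$ if it is a fibre bundle, that is, if there is a chart over every simplex. An \emph{equivalence} of extensions is an isomorphism over $\HH$ that is the identity on $\MM$.
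\end{defi}

For $i\le j$, a chart gives a bijection $\Phi_{ij}$ from the edges of $\EE$ above $g_{ij}$ to $\MM_1$, and $\Phi_{ii}$ is an automorphism of $\MM$. A chart restricts along any monotone $\theta$ to a chart over $\theta^*\bg$. Two charts over the same simplex differ by one of the automorphisms of Lemma \ref{rigid}.

\begin{defi}
A \emph{twisting pair} $\phi=(t,\eta)$ consists of functions $t\colon\HH_1\to\Aut(\MM)$ and $\eta\colon\HH_2\to N(\MM)$ such that, for all simplices $[g]$, $[g|h]$ and $[g|h|k]$ of $\HH$,
\begin{enumerate}[\rm (T1)]
\item $t(g)\,t(h)=c_{\eta(g,h)}\,t(gh)$;
\item $t(1)=\Id$ and $\eta(g,1)=\eta(1,g)=1$;
\item $t(g)(\eta(h,k))\,\eta(g,hk)=\eta(g,h)\,\eta(gh,k)$.
\end{enumerate}
\end{defi}

By Remark \ref{compare}, this is \cite[Definition 4.4]{BG}.

\begin{thm}[Broto--Gonzalez]\label{structure}
\leavevmode
\begin{enumerate}[\rm (a)]
\item For each twisting pair $\phi=(t,\eta)$ there is a partial group $\MM\times_\phi\HH$, with set of edges $\MM_1\times\HH_1$, in which $[(x_1,g_1)|\dots|(x_n,g_n)]$ is a simplex if and only if
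\begin{enumerate}[\rm (i)]
\item $[g_1|\dots|g_n]\in\HH_n$, and
\item $[x_1\,|\,t(g_1)(x_2)\,|\,\dots\,|\,t(g_1)\cdots t(g_{n-1})(x_n)]\in\MM_n$.
\end{enumerate}
Its product and inverse are
\begin{align}
(x,g)(z,h)&=\bigl(x\cdot t(g)(z)\cdot\eta(g,h),\ gh\bigr),\label{product}\\
(x,g)^{-1}&=\bigl(\eta(g^{-1},g)^{-1}\cdot t(g^{-1})(x^{-1}),\ g^{-1}\bigr),\label{inverse}
\end{align}
and the projection $(x,g)\mapsto g$ makes it an extension of $\HH$ by $\MM$.
\item Every extension of $\HH$ by $\MM$ is equivalent to some $\MM\times_\phi\HH$. Its total space is therefore a partial group.
\end{enumerate}
\end{thm}

We begin with the construction. Given $\bg\in\HH_n$, write $t_{ij}=t(g_{ij})$ and $\eta_{ijk}=\eta(g_{ij},g_{jk})$. By Lemma \ref{sym}(a), these make sense and satisfy (T1)--(T3) for indices in any order. Define permutations of the set $\MM_1$ by
\begin{equation}\label{psi}
\Psi^{\bg}_{ij}(x)=t_{0i}(x)\,\eta_{0ij}\qquad(i,j\in[n]).
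\end{equation}
Let $(\MM\times_\phi\HH)_n$ be the set of pairs $(X,\bg)$, where $\bg\in\HH_n$ and $X=(x_{ij})_{i,j\in[n]}$ is a matrix with entries in $\MM_1$ such that $\bigl(\Psi^{\bg}_{ij}(x_{ij})\bigr)\in\MM_n$.

\begin{lmm}\label{key}
Let $\bg\in\HH_n$, let $\theta\colon[m]\to[n]$ be any function, and let $Y=(y_{pq})_{p,q\in[m]}$ be a matrix with entries in $\MM_1$. Then
\[
(Y,\theta^*\bg)\in(\MM\times_\phi\HH)_m
\quad\Longleftrightarrow\quad
\bigl(\Psi^{\bg}_{\theta p,\theta q}(y_{pq})\bigr)\in\MM_m .
\]
\end{lmm}

\begin{proof}
Put $r=\theta0$, $i=\theta p$ and $j=\theta q$. Then $\Psi^{\theta^*\bg}_{pq}(y)=t_{ri}(y)\eta_{rij}$, and (T1) and (T3) give
\[
t_{0r}\bigl(t_{ri}(y)\,\eta_{rij}\bigr)
=\eta_{0ri}\,t_{0i}(y)\,\eta_{0ri}^{-1}\cdot\eta_{0ri}\,\eta_{0ij}\,\eta_{0rj}^{-1}
=\eta_{0ri}\,\Psi^{\bg}_{ij}(y)\,\eta_{0rj}^{-1}.
\]
Since $t_{0r}$ is an automorphism, the claim is Lemma \ref{gauge} with $a_p=\eta_{0,r,\theta p}$.
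\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}{\rm(a)}]
Write $\EE=\MM\times_\phi\HH$. If $(X,\bg)\in\EE_n$, then $(\theta^*X,\theta^*\bg)\in\EE_m$ for every function $\theta$, by Lemmas \ref{key} and \ref{sym}(a). Thus $\EE$ is a contravariant functor on all functions $[m]\to[n]$, and in particular a simplicial set over $\HH$. Its fibre is $\MM$ by (T2). For monotone $\theta$, Lemma \ref{key} says precisely that the $\Psi^{\bg}_{ij}$ define a chart $\Psi^{\bg}$ over $\bg$, which we call \emph{standard}. So $\EE$ is an extension.

For an edge $g$ we have $\Psi^g_{01}=\Id$, so $(X,g)\mapsto(x_{01},g)$ identifies $\EE_1$ with $\MM_1\times\HH_1$. The standard chart identifies the $n$-simplices above $\bg$ with $\MM_n$. Hence a word $(x_1,g_1),\dots,(x_n,g_n)$ is the spine of at most one simplex, and it is a spine exactly when $\bg=[g_1|\dots|g_n]\in\HH_n$ and
\begin{equation}\label{spine}
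[\Psi^{\bg}_{01}(x_1)|\dots|\Psi^{\bg}_{n-1,n}(x_n)]\in\MM_n .
\end{equation}
By Lemma \ref{sym}(b), $\EE$ is a partial group.

It remains to read off the formulas. Put $a_0=1$ and $a_i=a_{i-1}\eta_{0,i-1,i}$. By (T1) and induction, $t(g_1)\cdots t(g_i)=c_{a_i}t_{0i}$. Therefore
\[
a_{i-1}\,\Psi^{\bg}_{i-1,i}(x_i)\,a_i^{-1}=t(g_1)\cdots t(g_{i-1})(x_i),
\]
and \eqref{spine} is equivalent to (ii) by Lemma \ref{gauge}. The standard chart sends $[(x,g)|(z,h)]$ to $[x\,|\,t(g)(z)\eta(g,h)]$, and $\Psi^{[g|h]}_{02}=\Id$. This gives \eqref{product}. Solving $(y,g^{-1})(x,g)=(1,1)$ for $y$ gives \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}{\rm(b)}]
Let $\EE$ be any extension. Composing a chart $\Phi$ with $\Phi_{00}^{-1}\times\Id$, we can always arrange that $\Phi_{00}=\Id$. Choose such a chart $\Phi^g$ over each edge $g$ of $\HH$, taking the identity of $\MM\times\Delta[1]$ when $g=1$. Set $t(g)=\Phi^g_{11}$, and write $(x,g)$ for the edge of $\EE$ above $g$ that $\Phi^g_{01}$ sends to $x$.

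\smallskip
\textbf{Step 1.} \emph{Over each $\bg\in\HH_n$ there is a unique chart $\Phi^{\bg}$ that restricts along $(0,j)$ to $\Phi^{g_{0j}}$, for all $j\in[n]$.}

Take a chart $\Phi$ over $\bg$ with $\Phi_{00}=\Id$. By Lemma \ref{rigid}, the charts with this normalization are given by $e\mapsto a_i^{-1}\Phi_{ij}(e)a_j$, with $a_0=1$ and arbitrary $a_1,\dots,a_n\in N(\MM)$. The restriction along $(0,j)$ depends only on $a_j$. For $j\ge1$, the case $n=1$ of the same lemma shows that exactly one value of $a_j$ makes it equal to $\Phi^{g_{0j}}$.

\smallskip
\textbf{Step 2.} \emph{Put $\eta(g,h)=\Phi^{[g|h]}_{12}(1,h)$. Then $\eta$ takes values in $N(\MM)$, and for $\bg\in\HH_n$ and $i\le j$ we have}
\begin{equation}\label{forced}
\Phi^{\bg}_{ij}(x,g_{ij})=t_{0i}(x)\,\eta_{0ij}
\qquad\text{\emph{and}}\qquad
t_{0i}\,t_{ij}=c_{\eta_{0ij}}\,t_{0j}.
\end{equation}

By Step 1, $\Phi^{\bg}_{ii}=t_{0i}$ and $\Phi^{\bg}_{jj}=t_{0j}$. So the restriction of $\Phi^{\bg}$ along $(i,j)$ is $F\circ\Phi^{g_{ij}}$, where $F$ is an automorphism of $\MM\times\Delta[1]$ with $F_{00}=t_{0i}$ and $F_{11}t_{ij}=t_{0j}$. Lemma \ref{rigid} now gives both equations, with the element $a=\Phi^{\bg}_{ij}(1,g_{ij})\in N(\MM)$ in place of $\eta_{0ij}$. By the uniqueness in Step 1, $\Phi^{\bg}$ restricts along $(0,i,j)$ to $\Phi^{[g_{0i}|g_{ij}]}$. Hence $a=\eta_{0ij}$.

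\smallskip
\textbf{Step 3.} \emph{The pair $\phi=(t,\eta)$ is a twisting pair.}

The second equation in \eqref{forced} is (T1). We have $t(1)=\Id$ by choice, and the rest of (T2) is the first equation for $\bg=[g]$, $x=1$ and $(i,j)=(0,1)$ or $(1,1)$. For (T3), let $[g|h|k]\in\HH_3$. The triangle of $\EE$ that $\Phi^{[h|k]}$ sends to $[1|\eta(h,k)]$ has spine $(1,h),(1,k)$ and product $(\eta(h,k),hk)$. Regard it as lying above the face $(1,2,3)$ of $[g|h|k]$, and apply $\Phi^{[g|h|k]}$. By \eqref{forced}, we get a triangle of $\MM$ with spine $\eta(g,h),\eta(gh,k)$ and product $t(g)(\eta(h,k))\,\eta(g,hk)$. This is (T3).

\smallskip
Finally, compare \eqref{forced} with \eqref{psi}. The map $(\Psi^{\bg})^{-1}\Phi^{\bg}$ gives a bijection from the $n$-simplices of $\EE$ above $\bg$ to those of $\MM\times_\phi\HH$, and it takes each edge $(x,g_{ij})$ to the edge with the same name. Simplices of $\MM\times_\phi\HH$ are determined by their edges, so these bijections commute with faces and degeneracies. Together they form an equivalence.
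\end{proof}

\section{Classification of extensions}\label{Sclass}

Given a pair $\phi=(t,\eta)$ and a function $b\colon\HH_1\to N(\MM)$ with $b(1)=1$, define $b\cdot\phi=(t',\eta')$ by
\begin{equation}\label{change}
t'(g)=c_{b(g)}\,t(g),\qquad
\eta'(g,h)=b(g)\,t(g)(b(h))\,\eta(g,h)\,b(gh)^{-1}.
\end{equation}

\begin{lmm}\label{equiv}
Let $\phi$ be a twisting pair. The twisting pairs $\phi'$ such that $\MM\times_{\phi'}\HH$ is equivalent to $\MM\times_\phi\HH$ are exactly the pairs $b\cdot\phi$.
\end{lmm}

\begin{proof}
Let $G\colon\MM\times_{\phi'}\HH\to\MM\times_\phi\HH$ be an equivalence. In the standard charts over an edge $g$, it becomes an automorphism $F$ of $\MM\times\Delta[1]$ with $F_{00}=\Id$ and $F_{11}=t(g)t'(g)^{-1}$. By Lemma \ref{rigid} there is $b(g)\in N(\MM)$ with $G(x,g)=(x\,b(g),g)$ and $t'(g)=c_{b(g)}t(g)$. We have $b(1)=1$ since $G$ fixes $\MM$. Applying $G$ to $(1,g)(1,h)=(\eta'(g,h),gh)$ gives the second equation in \eqref{change}.

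Conversely, given $b$, compose each standard chart $\Psi^g$ of $\MM\times_\phi\HH$ with the automorphism of Lemma \ref{rigid} that has $f=\Id$ and $a_1=b(g)^{-1}$. With these charts, the proof of Theorem \ref{structure}(b) produces a twisting pair $\phi'$ and an equivalence $G$ as above with $G(x,g)=(x\,b(g),g)$. By the first paragraph, $\phi'=b\cdot\phi$.
\end{proof}

An \emph{outer action} is a function $\alpha\colon\HH_1\to\Out(\MM)$ with $\alpha(gh)=\alpha(g)\alpha(h)$ for all $[g|h]\in\HH_2$, or equivalently a homomorphism $\HH\to B\Out(\MM)$. By Theorem \ref{structure} and Lemma \ref{equiv}, each equivalence class of extensions has a well defined outer action $g\mapsto[t(g)]$. Let $\cale(\MM,\HH,\alpha)$ be the set of classes with outer action $\alpha$.

Through $\alpha$, the edges of $\HH$ act on $Z(\MM)$. The cohomology with local coefficients $H^*(\HH;Z(\MM))$ is computed from the normalized cochains, that is, the functions $v\colon\HH_n\to Z(\MM)$ equal to $1$ on degenerate simplices, with coboundary
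\[
(\delta v)(\bg)=\alpha(g_1)\bigl(v(d_0\bg)\bigr)\prod_{i=1}^{n+1}v(d_i\bg)^{(-1)^i}.
\]
All cochains below are normalized.

\begin{thm}[Broto--Gonzalez]\label{classification}
Let $\alpha$ be an outer action of $\HH$ on $\MM$.
\begin{enumerate}[\rm (a)]
\item There is a class $[\kappa]\in H^3(\HH;Z(\MM))$, depending only on $\alpha$, which is trivial if and only if $\cale(\MM,\HH,\alpha)$ is nonempty.
\item In that case $\cale(\MM,\HH,\alpha)$ carries a free and transitive action of the group $H^2(\HH;Z(\MM))$.
\end{enumerate}
\end{thm}

\begin{proof}
Call $(t,\eta)$ a \emph{lift} of $\alpha$ if it satisfies (T1) and (T2) and each $t(g)$ represents $\alpha(g)$. Lifts exist because $\Out(\MM)$ is the cokernel of $c$. Fix one.

\smallskip
\textbf{Step 1.} \emph{The obstruction cocycle.} Define $\kappa$ on $3$-simplices by
\begin{equation}\label{kappa}
\eta_{012}\,\eta_{023}=\kappa_{0123}\;t_{01}(\eta_{123})\,\eta_{013}.
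\end{equation}
By (T1), $c$ sends both $\eta_{012}\eta_{023}$ and $t_{01}(\eta_{123})\eta_{013}$ to $t_{01}t_{12}t_{23}t_{03}^{-1}$. So $\kappa$ takes values in $Z(\MM)$, and it is normalized by (T2). On a $4$-simplex, put $u=t_{01}t_{12}(\eta_{234})\,t_{01}(\eta_{124})\,\eta_{014}$. Using \eqref{kappa} and (T1), we compute in two ways:
\begin{align*}
(\eta_{012}\eta_{023})\eta_{034}
&=\kappa_{0123}\kappa_{0134}\;t_{01}(\eta_{123}\eta_{134})\,\eta_{014}
=\kappa_{0123}\kappa_{0134}\,t_{01}(\kappa_{1234})\,u,\\
\eta_{012}(\eta_{023}\eta_{034})
&=\kappa_{0234}\;t_{01}t_{12}(\eta_{234})\,\eta_{012}\eta_{024}
=\kappa_{0234}\kappa_{0124}\,u .
\end{align*}
Hence $\delta\kappa=1$.

\smallskip
\textbf{Step 2.} \emph{Change of lift.} The lifts with first component $t$ are the pairs $(t,v\eta)$, where $v$ is a $2$-cochain. By \eqref{kappa}, the cocycle of such a lift is $\kappa\,(\delta v)^{-1}$. Any other first component occurs in a lift $(t',\eta')=b\cdot(t,\eta)$. With $b_{ij}=b(g_{ij})$ and $w=b_{01}\,t_{01}(b_{12})\,t_{01}t_{12}(b_{23})$, equations \eqref{change} and (T1) give
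\[
\eta'_{012}\eta'_{023}=w\,\eta_{012}\eta_{023}\,b_{03}^{-1},\qquad
t'_{01}(\eta'_{123})\eta'_{013}=w\,t_{01}(\eta_{123})\eta_{013}\,b_{03}^{-1}.
\]
So this lift has the same cocycle $\kappa$. It follows that $[\kappa]$ depends only on $\alpha$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.} By Theorem \ref{structure} and Lemma \ref{equiv}, every class in $\cale(\MM,\HH,\alpha)$ comes from a twisting pair with first component $t$. By Step 2, these are the pairs $(t,v\eta)$ with $\delta v=\kappa$. The operation \eqref{change} preserves $t$ exactly when $b$ takes values in $Z(\MM)$, and then it multiplies the second component by $\delta b$. Therefore Lemma \ref{equiv} gives a bijection
\[
\cale(\MM,\HH,\alpha)\;\cong\;\{\,v\mid\delta v=\kappa\,\}\big/\{\text{$2$-coboundaries}\}.
\]
The right-hand side is nonempty if and only if $[\kappa]$ is trivial. In that case, multiplication of the second component by $2$-cocycles induces a free and transitive action of $H^2(\HH;Z(\MM))$. This multiplication commutes with the operations \eqref{change}, so the action does not depend on the chosen lift.
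\end{proof}

\end{document}
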